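\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\bF}{\mathbf F}
\newcommand{\hv}{\mathsf h}
\newcommand{\lt}{\mathsf l}
\newcommand{\thin}{\mathrm{thin}}
\newcommand{\thick}{\mathrm{thick}}
\newcommand{\wn}[1]{[\![#1]\!]}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{DEF}[thm]{Definition}
\numberwithin{equation}{section}

\title{A Matching Circuit Lower Bound for the\\ Smooth Transition in Tensor PCA}
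\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every small constant $\lambda$, order-$p$ tensor PCA with signal-to-noise ratio $\lambda n^{-p/4}$ can be solved in time $n^{O(\lambda^{-4/(p-2)})}$. We prove an unconditional lower bound with the same exponent, up to a constant factor, for well-conditioned arithmetic circuits. These are circuits of formal degree up to $n^{1/200}$ whose cost accounts for their size, the magnitude of their intermediate values, and the amplification of rounding errors. No symmetry, monotonicity or bounded depth is assumed, and the model contains the hypergraph counting and Kikuchi spectral tests. In this model the smooth computational transition is therefore a property of the problem: no fixed polynomial cost suffices for all $\lambda$. The lower bound holds in a regime where low-degree polynomials succeed. We also prove that thresholding an arbitrary polynomial fails at the scale predicted by the low-degree framework, and we obtain an $n^{\Omega(\log n)}$ lower bound for planted clique in a mean-square version of the model.
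\end{abstract}

\tableofcontents

\section{Introduction}

Tensor PCA, introduced in \cite{RM14}, is a standard example of a gap between statistical and computational feasibility. For a fixed integer $p\ge3$ one observes
\begin{equation}\label{eq-model}
Y=\lambda n^{-p/4}x^{\otimes p}+G ,
\end{equation}
where $x$ is uniform on $\{-1,+1\}^n$ and $G$ is Gaussian noise. The tasks are to detect the spike and to recover $x$. Exhaustive search solves both for polynomially small $\lambda$, but the known polynomial-time algorithms need $\lambda=\Omega(1)$.

The Sum-of-Squares and Kikuchi hierarchies trade signal strength for running time \cite{HSS15,BGL17,WAM19}. Their original analyses lost logarithmic factors, which hid what happens for constant $\lambda$. Li \cite{Li25}, by counting hypergraphs, and Kothari and Xu \cite{KX26}, by sharp bounds for Kikuchi matrices, removed this loss. For every small constant $\lambda$, detection is possible in time $n^{O(\lambda^{-4/(p-2)})}$. Similar trade-offs are known for random $k$XOR \cite{SH26} and planted clique \cite{AKS98,KM26}.

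These results are one half of the smooth computational transition predicted in \cite{KWB22}. They show that a larger exponent is sufficient for a weaker signal. The other half is that a larger exponent is \emph{necessary}. For all algorithms this cannot be proved without separating complexity classes. We prove it for a general model of numerical computation.

\begin{thm}[Informal]
Fix $p\ge3$ and a small $\lambda>0$. Among well-conditioned arithmetic circuits of formal degree at most $n^{1/200}$, the least cost of strong detection in \eqref{eq-model} is
\[
n^{\Theta(\lambda^{-4/(p-2)})}.
\]
Below the lower bound, the detection advantage and the mean squared overlap with $x$ are both $O(\lambda)+o(1)$.
\end{thm}

In particular, when $\lambda=o(1)$, no such circuit of polynomial cost does asymptotically better than guessing.

\subsection{Detection and recovery by circuits}

Let $\sE=(\R^n)^{\otimes p}$. The noise $G\in\sE$ either has independent standard normal entries, or is the symmetrization $(p!)^{-1/2}\sum_\pi\widetilde G^\pi$ of such a tensor $\widetilde G$ over permutations of its indices, as in \cite{Li25}. Our results hold in both cases. We write $\Pb$ for the law of $(x,Y)$ in \eqref{eq-model} and $\Qb$ for the law of $G$. A test achieves \emph{strong detection} if its error probability tends to $0$ under both laws.

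\begin{DEF}
A \emph{circuit} is a sequence of gates $g_1,\dots,g_s$, some of which are marked as outputs. Each gate is one of the following:
\begin{enumerate}
\item[(1)] an affine function of the input, with formal degree $1$;
\item[(2)] a real linear combination of earlier gates, with the largest of their formal degrees;
\item[(3)] a product $g_ag_b$ of two earlier gates, with the sum of their formal degrees.
\end{enumerate}
The formal degree of the circuit is the largest formal degree of a gate.
\end{DEF}

Let $A$ be the strictly lower triangular $s\times s$ matrix whose row $v$ is zero in case (1), is the list of coefficients in case (2), and is $g_be_a^\top+g_ae_b^\top$ in case (3). The \emph{sensitivity matrix} is
\[
J=(I-A)^{-1}.
\]
Thus $J_{vu}$ is the derivative of $g_v$ with respect to an error committed at gate $u$. It is a polynomial in the input. Summing over paths from $u$ to $v$ shows that its degree is at most the formal degree of $g_v$.

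\begin{DEF}\label{def-cost}
A circuit is \emph{well conditioned with cost $S$ and failure probability $\epsilon$} if $s\le S$ and, with $\Qb$-probability at least $1-\epsilon$,
\begin{equation}\label{eq-cost}
|g_v|\le S,\qquad |J_{vu}|\le S,\qquad |f|\ge 1/S
\end{equation}
for all gates $u,v$ and all outputs $f$.
\end{DEF}

In terms of first-order error analysis, \eqref{eq-cost} says that $O(\log S)$ bits for each gate value are enough to get the signs of the outputs right. Nothing is assumed about the behavior of the circuit under $\Pb$. A circuit with one output $f$ defines the test $\mathbf 1\{f>0\}$. A circuit with $n$ outputs defines the estimator $\widehat x=(\sgn f_1,\dots,\sgn f_n)$. Randomized algorithms are covered by conditioning on their random choices.

\subsection{Thin and thick diagrams}

Expand $f(Y)$ in a Taylor series around $G$, and expand the powers of $x$ in Hermite polynomials. The terms are indexed by graphs of maximum degree $p$, which we call diagrams. Related expansions appear in \cite{KMW24}, and the diagrams without free half-edges are dual to $2$-regular hypergraphs such as those counted in \cite{Li25}. The number of diagrams grows superexponentially with their size. This growth is what lets polynomials succeed for every constant $\lambda$.

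We call a diagram \emph{thin} if each of its subgraphs has a balanced cut with at most $w$ edges, where $w$ is of order $\log S/\log n$. The others are \emph{thick}. The proof has two parts.

\begin{itemize}
\item \emph{A well-conditioned circuit does not see thick diagrams.} Each higher derivative of a gate is a short sum of products of lower derivatives, split in a balanced way. Every edge of a diagram that runs between two factors gains $n^{-1/2}$. For a thick diagram the gain exceeds the cost of the circuit. This gives a recursive inequality that closes on itself.
\item \emph{Thin diagrams barely change the probability that any polynomial is positive.} Their number grows only exponentially, but their total contribution can still be much larger than $|f(G)|$. We show that the dominant thin diagrams sum to $e^K$ for a differential operator $K$ that acts almost as a vector field. The Gaussian divergence of this field is $O(\lambda)$.
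\end{itemize}

The product decomposition is a variant of the one of Valiant, Skyum, Berkowitz and Rackoff \cite{VSBR83}. Raz and Yehudayoff \cite{RY11} combined such decompositions with discrepancy to prove lower bounds for multilinear formulas with limited cancellation. Following the subgraphs that each gate can see is an idea of Rossman \cite{Ros08}. To compare a polynomial with its derivatives we use the strong anticoncentration of Kane \cite{Kan11}.

\subsection{Connections to the low-degree framework and other lower bounds}

Kunisky, Wein and Bandeira \cite{KWB22} showed that the advantage $\E_\Pb f/(\E_\Qb f^2)^{1/2}$ is bounded over polynomials of degree at most $c\lambda^{-4/(p-2)}$. See \cite{FS26} for low-degree bounds on estimation. For constant $\lambda$ such bounds concern constant degree only. They do not apply to the tests of \cite{Li25,KX26}, whose degree grows with $n$. Indeed \cite{Li25} achieves strong detection with a degree that grows arbitrarily slowly. Among polynomials of growing degree, one must therefore look at the cost of evaluation.

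A bound on the advantage also does not directly exclude thresholding a polynomial. Closing this gap is the question studied by Hsieh et al.\ \cite{HKK+26}, who treat symmetric statistics and constant-size subgraph counts. Lower bounds for threshold functions in non-Gaussian component analysis appear in \cite{DKLP25}. Theorem~\ref{thm-ptf} closes the gap for tensor PCA, with only a constant loss in $\lambda$.

Other evidence of hardness includes Sum-of-Squares lower bounds \cite{HKP+17,PR22}, which require polynomially small $\lambda$, and reductions from conjecturally hard problems \cite{BB20,BH26}. In algebraic complexity, treewidth governs the cost of computing homomorphism polynomials exactly by monotone circuits \cite{KPR20} and by symmetric circuits \cite{DPS25}. Here the circuit may use subtraction, may break symmetry, and may compute any polynomial whose sign is a good test. To our knowledge, ours is the first unconditional circuit lower bound that matches the trade-off for tensor PCA.

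\subsection{Notation and paper organization}

The letters $c,C$ denote positive constants that depend only on $p$ and may change from line to line. We always take $n$ sufficiently large. We write $|\cdot|$ for the Euclidean (Frobenius) norm of a tensor and $\|F\|_2=(\E_\Qb|F|^2)^{1/2}$. Adjoints of differential operators are taken in $L^2(\Qb)$. The Hermite tensors are $\He_r(y)=\E(y+\mathrm iZ)^{\otimes r}$, where $Z$ is a standard Gaussian vector. We often use that a contraction of a tensor $T$ with a tensor $T'$, along any number of pairs of indices, has norm at most $|T||T'|$.

Section~\ref{sec-results} states the results. Section~\ref{sec-stat} handles thin diagrams for an arbitrary polynomial. Section~\ref{sec-circuit} handles thick diagrams and completes the lower bound. Appendix~\ref{app-prelim} proves three elementary lemmas, and Appendix~\ref{app-results} proves the remaining statements of Section~\ref{sec-results}.

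\section{Main results and discussions}\label{sec-results}

\subsection{The lower bounds for detection and recovery}

\begin{thm}\label{thm-main}
For every $p\ge3$ there are $c,C>0$ such that the following holds for large $n$. Consider a circuit of formal degree at most $n^{1/200}$ that is well conditioned with cost $S\ge n$ and failure probability $\epsilon$. Suppose that
\[
0<\lambda\le c\Big(\frac{\log S}{\log n}\Big)^{-(p-2)/4}.
\]
If the circuit has one output $f$, then
\begin{equation}\label{eq-detect}
|\Pb(f>0)-\Qb(f>0)|\le\epsilon+C(\lambda+n^{-1/100}).
\end{equation}
If it has $n$ outputs, then
\begin{equation}\label{eq-recover}
\E_\Pb\big[\langle\widehat x,x\rangle^2/n^2\big]\le\epsilon+C(\lambda+n^{-1/100}).
\end{equation}
\end{thm}

Here $\lambda$ and $S$ may depend on $n$ in any way. For polynomials of smaller degree, no assumption on the circuit is needed.

\begin{thm}\label{thm-ptf}
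Let $1\le d\le n^{1/200}$ and $0<\lambda\le c\,d^{-(p-2)/4}$. Then \eqref{eq-detect} and \eqref{eq-recover} hold with $\epsilon=0$ for arbitrary nonzero polynomials $f,f_1,\dots,f_n$ of degree at most $d$.
\end{thm}

\subsection{The matching upper bound}

The existing algorithms fit into the model. We check this in Appendix~\ref{app-upper}.

\begin{proposition}\label{prop-upper}
For fixed $\lambda\in(0,1]$, the test of \cite{Li25} is computed by a well-conditioned circuit with cost $n^{C\lambda^{-4/(p-2)}}$, failure probability $o(1)$ and formal degree at most $n^{1/200}$. For even $p$ the same is true of the Kikuchi test of \cite{WAM19,KX26}, throughout the range $n^{-c}\le\lambda\le1$. Both achieve strong detection.
\end{proposition}

Let $a_*(\lambda)$ be the infimum of all $a\ge1$ for which strong detection is achieved by well-conditioned circuits with cost $n^a$, failure probability $o(1)$ and formal degree at most $n^{1/200}$. Theorem~\ref{thm-main} and Proposition~\ref{prop-upper} determine its order.

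\begin{cor}
For all sufficiently small $\lambda>0$,
\[
c\,\lambda^{-4/(p-2)}\le a_*(\lambda)\le C\,\lambda^{-4/(p-2)}.
\]
\end{cor}

\begin{remark}
The model is restricted. It has no branching, and the degree bound allows $n^{\Omega(1)}$ rounds of a linear iteration but only $O(\log n)$ rounds of squaring. We do not claim that it contains general semidefinite programming. Removing either restriction would meet a major open problem. With unbounded degree, iterating $y\mapsto(3y-y^3)/2$ rounds real numbers to bits, and Boolean circuits can then be simulated. Without \eqref{eq-cost}, the theorem would give superpolynomial lower bounds for general arithmetic circuits computing explicit polynomials.
\end{remark}

\subsection{Neural networks and planted clique}

Because \eqref{eq-cost} is only required on typical inputs, analytic gates can be replaced by polynomial approximations. Consider a network with a fixed number $L\ge1$ of layers. Each neuron is $\tanh$ of an affine function of the previous layer, and the output $f$ is an affine function of the last layer.

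\begin{cor}\label{cor-net}
Fix $a\ge1$. Suppose the network has at most $n^a$ neurons, and all weights and biases have absolute value at most $n^a$. Suppose that, with probability $1-o(1)$ under both $\Pb$ and $\Qb$, all arguments of $\tanh$ have absolute value at most $n^{o(1)}$ and $|f|\ge n^{-a}$. If $\lambda\le c(aL)^{-(p-2)/4}$, then $|\Pb(f>0)-\Qb(f>0)|\le C\lambda+o(1)$.
\end{cor}

This holds however the network was trained.

Our last result concerns planted clique. Let $G$ be uniform on $\{-1,+1\}^{\binom n2}$. Let $Y$ be obtained from $G$ by setting to $+1$ all pairs inside an independent uniform $k$-subset of $[n]$. Here we measure conditioning in mean square.

\begin{thm}\label{thm-clique}
Fix $\eta\in(0,1/2)$. Let $k\le n^{1/2-\eta}$ and $n\le S\le n^{\eta^2(\log n)/1000}$. Consider a circuit with at most $S$ gates and formal degree at most $n^\eta$, such that $\E g_v(G)^2\le S^2$ and $\E J_{vu}(G)^2\le S^2$ for all $u,v$. Then each gate $f$ satisfies, with probability $1-O(n^{-\eta/4})$,
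\[
|f(Y)-f(G)|\le n^{-\eta/4}\sqrt{\Var f(G)}+1/S .
\]
\end{thm}

So the clique moves the output by a vanishing fraction of its standard deviation, up to the working precision. The order $\log n$ of the exponent is optimal. For $k\ge 3\log_2n$, counting the cliques of size $\lceil3\log_2n\rceil$ violates the conclusion, with $S=n^{O(\log n)}$ and degree $O(\log^2n)$.

\section{Statistical analysis of diagram expansions}\label{sec-stat}

The symmetric model with parameter $\lambda$ is a linear image of the model with independent entries and parameter $\lambda/\sqrt{p!}$. This linear map can be absorbed into the affine gates. We may therefore assume in Sections~\ref{sec-stat} and \ref{sec-circuit} that $G$ has independent entries. Put
\[
X=\lambda n^{-p/4}x^{\otimes p},\qquad D=\lfloor n^{1/200}\rfloor,\qquad\theta=n^{-1/20}.
\]
A \emph{polynomial} will mean a polynomial on $\sE$ of degree at most $D$, with values in a finite-dimensional Euclidean space $\sH$. No estimate depends on $\dim\sH$. We fix an integer $w\ge1$ such that
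\begin{equation}\label{eq-w}
\lambda w^{(p-2)/4}\le c_0 ,
\end{equation}
where $c_0=c_0(p)$ is a sufficiently small constant.

\subsection{Diagrams and weighted norms}

\begin{DEF}
A \emph{diagram} $M$ on a vertex set $U$ is a partial matching of the set $U\times[p]$ of half-edges. Matched pairs are \emph{edges} and unmatched half-edges are \emph{legs}. Let $r(M)$ be the number of legs and $\gamma(M)$ the number of connected components. A diagram without legs is \emph{closed}. For $B\subset U$, the diagram $M[B]$ on $B$ keeps the edges with both ends in $B$.

We call $M$ \emph{thin} if every $R\subset U$ with $|R|\ge2$ has a partition into five possibly empty parts, each of size at most $|R|/2$, with at most $w$ edges joining different parts. Otherwise $M$ is \emph{thick}.
\end{DEF}

If $M$ is thin then so is every $M[B]$. Let $j!\,\tau_j$ be the number of thin diagrams on $[j]$. The next lemma is proved in Appendix~\ref{app-prelim}.

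\begin{lemma}\label{lem-count}
For $j\ge1$ we have $\tau_j\le\big(C\min(j,w)^{(p-2)/2}\big)^j$.
\end{lemma}

If $c_0$ is small, it follows that
\begin{equation}\label{eq-sum}
\sum_{j\ge1}(8(p+3))^{pj}\lambda^j\sqrt{\tau_j}\le\sum_{j\ge1}C\lambda j^{(p-2)/4}2^{-j}\le C\lambda\le1 .
\end{equation}

Let $\Omega=n^{-1/2}\sum_ie_i\otimes e_i$. For a polynomial $F$ and a diagram $M$ on $[j]$, the tensor $\nabla^jF$ has one factor $\R^n$ for each half-edge. Define $\partial_MF$ by contracting the two factors of each edge with $\Omega$. It is a polynomial with values in $(\R^n)^{\otimes r(M)}\otimes\sH$. Its norm does not change when the vertices are relabeled. It vanishes for $j>D$, so all sums over diagrams below are restricted to $j\le D$.

We measure a polynomial near a point by
\[
\jet F=(\theta^k\nabla^kF)_{0\le k\le D},\qquad\rho_F=|\jet F| .
\]
Note that $|\nabla\rho_F|\le|\nabla\jet F|=\rho_{\nabla F}\le\rho_F/\theta$. If $F\ne0$, then $\rho_F$ is smooth and bounded away from zero, because the top derivative of $F$ is a nonzero constant. The following lemma is essentially due to Kane \cite{Kan11}; see also his appendix to \cite{OST21}. We include a proof in Appendix~\ref{app-prelim}.

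\begin{lemma}\label{lem-kane}
Every polynomial $F$ satisfies $\Qb\big(\rho_F>(1+\theta)|F|\big)\le Cn^{-1/100}$.
\end{lemma}

A \emph{weight} is a function $\rho=\rho_{F_0}$ for some nonzero polynomial $F_0$. Define
\[
\wn F_\rho=\|\rho_F/\rho\|_2 .
\]
Then $\wn{\nabla F}_\rho\le\theta^{-1}\wn F_\rho$. We next show that a derivative costs only a constant when one of its indices is contracted with an existing index. For $F$ with values in $\R^n\otimes\sH$ and $a\in[p]$, define the \emph{divergence} $\Div_aF$ by contracting, with $\Omega$, the displayed factor $\R^n$ and the $a$-th factor of the derivative in $\nabla F$.

Let $\Pi_1,\dots,\Pi_d$ be the orthogonal projections onto $\Omega$ in $d$ distinct pairs of factors $\R^n$ that all share one factor. Then
\begin{equation}\label{eq-monogamy}
\|\Pi_1+\dots+\Pi_d\|_{\mathrm{op}}\le1+d/n .
\end{equation}
This is a standard form of monogamy of entanglement. The left side equals the norm of the block matrix $(\Pi_s\Pi_t)_{s,t}$, whose diagonal blocks have norm $1$ and whose other blocks have norm $1/n$.

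\begin{lemma}\label{lem-div}
For $F$ in the Gaussian Sobolev space $W^{1,2}$,
\begin{equation}\label{eq-div}
\|\Div_aF\|_2^2\le\|F\|_2^2+n^{-1}\|\nabla F\|_2^2 .
\end{equation}
For every polynomial $F$ and weight $\rho$, we have $\wn{\Div_aF}_\rho\le2\wn F_\rho$.
\end{lemma}

\begin{proof}
Write $F=\sum_d\langle T_d,\He_d(G)\rangle$, with $T_d$ symmetric in its $d$ copies of $\sE$. Then $\|F\|_2^2=\sum d!\,|T_d|^2$ and $\|\nabla F\|_2^2=\sum d\cdot d!\,|T_d|^2$. Let $\Pi_s$ act on the distinguished factor $\R^n$ and the $a$-th factor of the $s$-th copy of $\sE$. By symmetry,
\[
\|\Div_aF\|_2^2=\sum_dd\cdot d!\,|\Pi_1T_d|^2=\sum_dd!\,\langle T_d,(\Pi_1+\dots+\Pi_d)T_d\rangle .
\]
So \eqref{eq-div} follows from \eqref{eq-monogamy}. Apply \eqref{eq-div} to $F/\rho$. The product rule and the bound $|\nabla(1/\rho)|\le1/(\theta\rho)$ give
\[
\|(\Div_aF)/\rho\|_2\le\Big(1+\frac2{\theta\sqrt n}\Big)\|F/\rho\|_2+\frac1{\sqrt n}\|(\nabla F)/\rho\|_2 .
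\]
Since $\Div_a$ commutes with $\nabla$, we may apply this to $\jet F$. We get $\wn{\Div_aF}_\rho\le(1+3/(\theta\sqrt n))\wn F_\rho$.
\end{proof}

Call an operator \emph{elementary} if it is a divergence, up to reordering tensor factors, or a fixed linear map of norm at most $2$ applied to the values of a function. An elementary operator has norm at most $2$ for $\wn\cdot_\rho$. The next lemma shows that we pay $\theta^{-1}$ once for each component of a diagram, rather than once for each vertex.

\begin{lemma}\label{lem-explore}
For $1\le j\le D$ there are at most $(p+3)^{pj}$ families $\mathcal M_\omega$ of diagrams on $[j]$ with the following properties.
\begin{enumerate}
\item[(1)] Every diagram on $[j]$ has a relabeling in some $\mathcal M_\omega$.
\item[(2)] All members of $\mathcal M_\omega$ have the same number $\gamma_\omega$ of components.
\item[(3)] The map $F\mapsto(\partial_MF)_{M\in\mathcal M_\omega}$ is a composition of $\gamma_\omega$ gradients and $pj$ elementary operators, beginning with a gradient. None of them acts on the factor $\sH$.
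\end{enumerate}
Consequently,
\begin{equation}\label{eq-bessel}
\frac1{j!}\sum_{M\text{ on }[j]}\theta^{2\gamma(M)}\wn{\partial_MF}_\rho^2\le(4(p+3))^{pj}\wn F_\rho^2 .
\end{equation}
\end{lemma}

\begin{proof}
Scan the half-edges in lexicographic order, and maintain a set of open vertices. On reaching a vertex that is not open, open it and call it a root. The half-edge being scanned has one of $p+3$ types:
\begin{enumerate}
\item[(i)] it is a leg;
\item[(ii)] it is matched to an earlier half-edge;
\item[(iii)] it is matched to a later half-edge of an open vertex;
\item[(iv)$_a$] it is matched to $(v,a)$, where $v$ is not open; we then open $v$.
\end{enumerate}
Call $M$ ordered if in case (iv) the vertex $v$ is always the least vertex that is not open. A breadth-first labeling makes any diagram ordered. Let $\mathcal M_\omega$ be the set of ordered diagrams whose sequence of types is $\omega$. The word $\omega$ determines when each vertex is opened, and the roots correspond to the components. This proves (1) and (2).

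For (3), scan all members of $\mathcal M_\omega$ at once. For each distinct set of edges revealed so far, store the derivative of $F$ whose order is the number of open vertices, contracted along those edges. We follow the direct sum of the stored tensors. Opening a root applies $\nabla$. Types (i) and (ii) apply the identity. Type (iv)$_a$ applies $\Div_a$. Type (iii) replaces each stored tensor by the list of its contractions over the partners that occur. By \eqref{eq-monogamy}, this last map has squared norm at most $1+pj/n$.

Finally, each diagram has at most $j!$ relabelings, so \eqref{eq-bessel} follows from (1)--(3).
\end{proof}

\subsection{Closed thin components}

Define the constant-coefficient differential operator
\[
K=\sum_{j=1}^D\frac{\lambda^j}{j!}\sum_{\substack{M\text{ on }[j]\\ \text{closed, connected, thin}}}\partial_M .
\]
It lowers degrees, so $e^{tK}$ is a finite sum on polynomials. Although $K$ has high order, it is close to a first-order operator.

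\begin{lemma}\label{lem-first}
There is a polynomial $W:\sE\to\sE$ with $\|\nabla^*W\|_2\le C\lambda$ and the following property. Let $F:\sE\to\sH$ be a polynomial, let $\rho$ be a weight, and let $u:\sE\to\sH$ be smooth and bounded with $|\nabla u|\le L/\rho$. Then
\[
\big|\E\langle u,\,KF-(W\cdot\nabla)F\rangle\big|\le\frac L{\theta\sqrt n}\wn F_\rho .
\]
\end{lemma}

\begin{proof}
In each relabeling class of closed connected thin diagrams, choose one representative from the families of Lemma~\ref{lem-explore}. Give it the coefficient $b_M=(\text{size of the class})/j!\le1$, and give all other diagrams coefficient $0$. Then $K$ is a sum, over $j$ and $\omega$, of the operators
\[
\lambda^j\,\langle b_\omega,\,O_{pj}\cdots O_1\nabla(\cdot)\rangle .
\]
Here the $O_k$ are elementary, and $b_\omega=(b_M)_{M\in\mathcal M_\omega}$ satisfies $|b_\omega|^2\le\sum_Mb_M\le\tau_j$.

Fix $j$ and $\omega$. Regard $b_\omega$ as a constant function and set
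\[
F_k=O_k\cdots O_1\nabla F,\qquad W_k=O_{k+1}^*\cdots O_{pj}^*b_\omega\qquad(0\le k\le pj).
\]
We have $\|F_k/\rho\|_2\le2^{pj}\theta^{-1}\wn F_\rho$. There are $j-1$ divergences among the $O_k$. The adjoint of a divergence raises the degree by at most one. By \eqref{eq-div} and duality, it has $L^2$ norm at most $2$ on polynomials of degree less than $D$. So $W_k$ has degree at most $j-1$, and
\[
\|W_k\|_2\le2^{pj}\sqrt{\tau_j},\qquad\|\nabla^*W_0\|_2\le\sqrt j\,2^{pj}\sqrt{\tau_j}.
\]

Let $a_k=\E\langle W_k\otimes u,F_k\rangle$. Then $\lambda^ja_{pj}$ is the contribution of $(j,\omega)$ to $\E\langle u,KF\rangle$, and $a_0=\E\langle u,(W_0\cdot\nabla)F\rangle$. Writing $\langle\cdot,\cdot\rangle_\sH$ for contraction of the factor $\sH$ only,
\[
a_{k-1}-a_k=\E\big\langle W_k,\ O_k\langle u,F_{k-1}\rangle_\sH-\langle u,O_kF_{k-1}\rangle_\sH\big\rangle .
\]
The second argument vanishes unless $O_k$ is a divergence. In that case it is $n^{-1/2}$ times a contraction of $\nabla u$ with $F_{k-1}$. Hence
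\[
|a_{k-1}-a_k|\le\frac L{\sqrt n}\|W_k\|_2\|F_{k-1}/\rho\|_2\le\frac L{\theta\sqrt n}\,4^{pj}\sqrt{\tau_j}\,\wn F_\rho .
\]
Let $W$ be the sum of $\lambda^jW_0$ over all $j$ and $\omega$. Both claims follow by summation from \eqref{eq-sum}.
\end{proof}

\begin{proposition}\label{prop-flow}
Let $f_1,\dots,f_m$ be nonzero real polynomials and let $\sum_i|\alpha_i|\le1$. Let $\chi:[-1,1]\to[0,1]$ be smooth with $|\chi'|,|\chi''|\le2$. Then
\[
\Big|\E_\Qb\,\chi\Big(\sum_i\alpha_i\sgn(e^Kf_i)\Big)-\E_\Qb\,\chi\Big(\sum_i\alpha_i\sgn f_i\Big)\Big|\le C(\lambda+n^{-1/100}).
\]
\end{proposition}

\begin{proof}
For $t\in[0,1]$ let $Z_i=\jet(e^{tK}f_i)$ and $\rho_i=|Z_i|$. The top homogeneous part of $e^{tK}f_i$ does not depend on $t$, so $\rho_i$ is bounded away from zero uniformly in $t$. Let $\sigma(Z)=Z^{(0)}/|Z|$, where $Z^{(0)}$ is the component of order zero, and put
\[
\Phi_t=\chi\Big(\sum_i\alpha_i\sigma(Z_i)\Big).
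\]
Lemma~\ref{lem-kane} gives $\E|\sigma(Z_i)-\sgn(e^{tK}f_i)|\le Cn^{-1/100}$. It therefore suffices to bound $\E\Phi_1-\E\Phi_0$.

Let $u_i=\alpha_i\,\chi'\big(\sum_l\alpha_l\sigma(Z_l)\big)\,(\nabla\sigma)(Z_i)$. Since $K$ commutes with derivatives, the chain rule gives
\[
\partial_t\Phi_t=\sum_i\langle u_i,KZ_i\rangle,\qquad W\cdot\nabla\Phi_t=\sum_i\langle u_i,(W\cdot\nabla)Z_i\rangle .
\]
We have $|\nabla\sigma(Z)|\le1/|Z|$, $\|\nabla^2\sigma(Z)\|_{\mathrm{op}}\le C/|Z|^2$ and $|\nabla Z_i|\le\rho_i/\theta$. So $u_i$ is bounded and $|\nabla u_i|\le C|\alpha_i|/(\theta\rho_i)$. Also $\wn{Z_i}_{\rho_i}\le\sqrt{D+1}$, because each component of $Z_i$ occurs at most $D+1$ times in $\jet Z_i$.

All the functions involved grow at most polynomially, so we may differentiate under the expectation and integrate by parts. Lemma~\ref{lem-first} yields
\[
\Big|\frac d{dt}\E\Phi_t\Big|\le\big|\E[\Phi_t\,\nabla^*W]\big|+\frac{C\sqrt{D+1}}{\theta^2\sqrt n}\le C\lambda+n^{-1/3}.
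\]
Integrating over $t$ completes the proof.
\end{proof}

\subsection{The remaining diagrams}

Let $\kappa(M)$ be the number of components of $M$ that are closed and thin. For $M$ on $[j]$ define
\[
\mu(M)=\frac{\lambda^j}{j!}\,\theta^{\,r(M)+\kappa(M)} .
\]
For a polynomial $F$, define the random variable
\[
N^\thin(F)=\sum_{j=0}^D\ \sum_{M\text{ on }[j],\ \text{thin}}\mu(M)\,|\partial_MF(G)| .
\]
Define $N^\thick(F)$ in the same way with thick diagrams. We need one estimate on the prior, which is proved in Appendix~\ref{app-prelim}.

\begin{lemma}\label{lem-hermite}
For $r\ge1$ and $T\in(\R^n)^{\otimes r}$, we have $\E_x|\langle T,\He_r(x)\rangle|\le(r^3n^{1/8})^r|T|$.
\end{lemma}

\begin{proposition}\label{prop-expand}
Every nonzero polynomial $F$ satisfies
\begin{equation}\label{eq-thin}
\E[N^\thin(F)/\rho_F]\le2 .
\end{equation}
For every real polynomial $f$ and every $x$ there is a real polynomial $f_x$ such that, for all $G$,
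\begin{equation}\label{eq-factor}
f(G+X)=(e^Kf_x)(G),\qquad\E_x|f_x(G)-f(G)|\le\theta N^\thin(f)+N^\thick(f).
\end{equation}
\end{proposition}

\begin{proof}
Each component of a thin diagram is thin, so it either has a leg or is counted by $\kappa$. Hence $r(M)+\kappa(M)\ge\gamma(M)$ for thin $M$. Apply Cauchy--Schwarz and \eqref{eq-bessel} with $\rho=\rho_F$. The thin diagrams on $[j]$ contribute at most $\lambda^j\sqrt{\tau_j}\,(4(p+3))^{pj/2}$ to the left side of \eqref{eq-thin}. The empty diagram contributes at most $1$. Now \eqref{eq-thin} follows from \eqref{eq-sum}.

Wick's formula writes $x^{\otimes pj}$ as a sum over partial matchings of its factors. Each matched pair carries the identity matrix $\sqrt n\,\Omega$, and the $r$ unmatched factors carry $\He_r(x)$. Inserting this into Taylor's formula gives
\[
f(G+X)=\sum_{j\ge0}\frac{\lambda^j}{j!}\sum_{M\text{ on }[j]}n^{-r(M)/4}\big\langle\partial_Mf(G),\He_{r(M)}(x)\big\rangle .
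\]
Let $f_x$ be the part of this sum with $\kappa(M)=0$. Every diagram is, in a unique way, the disjoint union of its closed thin components and a diagram with $\kappa=0$. Disjoint union corresponds to composition of the commuting operators $\partial_M$. The exponential formula therefore gives the identity in \eqref{eq-factor}.

The empty diagram contributes $f$ to $f_x$. For $1\le r\le pD$ we have $n^{-r/4}(r^3n^{1/8})^r\le\theta^{2r}$. So by Lemma~\ref{lem-hermite}, each other term of $f_x$ has mean absolute value at most $\theta^{r(M)}\mu(M)|\partial_Mf(G)|$. A nonempty thin diagram with $\kappa=0$ has a leg. This proves the inequality in \eqref{eq-factor}.
\end{proof}

\section{Thick diagrams and well-conditioned circuits}\label{sec-circuit}

Fix a circuit with at most $S$ gates and formal degree at most $D$. Let $\bF$ be the polynomial whose coordinates are all the gates $g_v$ and all the sensitivities $J_{vu}$. It has at most $2S^2$ coordinates, and they include the constant $J_{11}=1$.

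\subsection{Splitting a derivative}

\begin{lemma}\label{lem-split}
Let $M$ be a diagram on $[j]$, and let $R\subset[j]$ have at least two elements. At every point $G$,
\[
|\partial_M\bF|\le8S^3\sum_{(B_1,\dots,B_5)}n^{-t/2}\prod_{i=1}^5|\partial_{M[B_i]}\bF| .
\]
The sum is over ordered partitions of $[j]$ into possibly empty sets with $|B_i\cap R|\le|R|/2$, and $t$ is the number of edges of $M$ that join different sets.
\end{lemma}

\begin{proof}
Take arbitrary $X_1,\dots,X_j\in\sE$. Evaluate $g$, $A$ and $J$ at $G+\sum_iz_iX_i$, over the ring $\R[z_1,\dots,z_j]/(z_1^2,\dots,z_j^2)$. For any polynomial $F$, the coefficient of $z^B=\prod_{i\in B}z_i$ is then $\nabla^{|B|}F(G)$ applied to $(X_i)_{i\in B}$.

Call $z^B$ \emph{heavy} if $|B\cap R|>|R|/2$, and \emph{light} otherwise. Split each ring element as $y=y^\lt+y^\hv$ accordingly. The span of the heavy monomials is an ideal. Its square is zero, because any two heavy sets meet.

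Affine gates have no heavy part, since $|R|\ge2$. A product gate $g_v=g_ag_b$ satisfies
\[
g_v^\hv=g_b\,g_a^\hv+g_a\,g_b^\hv+q_v,\qquad q_v=(g_a^\lt g_b^\lt)^\hv .
\]
Put $q_v=0$ for all other gates. Then $g^\hv=Ag^\hv+q$, and so
\begin{equation}\label{eq-heavy-g}
g^\hv=Jq=J^\lt q .
\end{equation}
Taking heavy parts in $J=I+AJ$ gives $J^\hv=AJ^\hv+A^\hv J^\lt+(A^\lt J^\lt)^\hv$, and so
\begin{equation}\label{eq-heavy-J}
J^\hv=J^\lt\big(A^\hv J^\lt+(A^\lt J^\lt)^\hv\big).
\end{equation}
A constant row of $A$ contributes nothing to the matrix in parentheses. For a product gate $g_v=g_ag_b$, the $(v,u)$ entry of that matrix is
\[
g_b^\hv J_{au}^\lt+g_a^\hv J_{bu}^\lt+(g_b^\lt J_{au}^\lt)^\hv+(g_a^\lt J_{bu}^\lt)^\hv .
\]
Substitute \eqref{eq-heavy-g} here. By \eqref{eq-heavy-g} and \eqref{eq-heavy-J}, each coordinate of $\bF^\hv$ is a sum of at most $4S^2$ terms. Each term is a product of at most five coordinates of $\bF^\lt$, in which one subproduct has been replaced by its heavy part. Pad it to five factors with the constant $1$.

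Now take the coefficient of the heavy monomial $z^{[j]}$. For each term this is a sum over some of the partitions $(B_1,\dots,B_5)$ in the statement. Since the $X_i$ are arbitrary, the result is an identity of tensors. It expresses each coordinate of $\nabla^j\bF(G)$ as a sum of tensors $T_1\otimes\dots\otimes T_5$, with at most $4S^2$ of them for each partition. Here $T_i$ is the derivative, in the slots $B_i$, of a coordinate of $\bF$.

Contract along $M$. The edges inside $B_i$ turn $T_i$ into a tensor of norm at most $|\partial_{M[B_i]}\bF|$. Each of the other $t$ edges contracts two different tensors and carries the factor $n^{-1/2}$. Finally, passing from one coordinate to all of $\bF$ costs a factor of at most $2S$.
\end{proof}

\subsection{The contribution of thick diagrams}

\begin{proposition}\label{prop-thick}
Suppose the circuit is well conditioned with cost $S\ge n$ and failure probability $\epsilon$. Suppose that $w\ge63\log S/\log n$ satisfies \eqref{eq-w}. Then there is an event $\mathcal G$ with $\Qb(\mathcal G)\ge1-\epsilon-Cn^{-1/100}$ on which \eqref{eq-cost} holds and $N^\thick(\bF)\le S^{-2}$.
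\end{proposition}

\begin{proof}
Let $\mathcal G$ be the event that \eqref{eq-cost} holds and $N^\thin(\bF)\le S^3$. Under \eqref{eq-cost} we have $|\bF|\le\sqrt2S^2$. By Lemma~\ref{lem-kane}, we then have $\rho_\bF\le2S^2$ outside a further event of probability $Cn^{-1/100}$. By \eqref{eq-thin} and Markov's inequality, $N^\thin(\bF)\le S\rho_\bF/2$ outside an event of probability $4/S$. So $\mathcal G$ has the stated probability.

Fix $G\in\mathcal G$. Let $N_k$ be the sum of $\mu(M)|\partial_M\bF(G)|$ over all diagrams on $[j]$ with $j\le k$, and let $N_k^\thick$ be its thick part. We claim that
\begin{equation}\label{eq-recursion}
N_k^\thick\le8S^3\,n^{-w/3}\,N_{k-1}^5\qquad(1\le k\le D).
\end{equation}

For each thick $M$, apply Lemma~\ref{lem-split} to a set $R$ that witnesses thickness. Every partition that appears has $t>w$, and its parts are proper subsets of $[j]$. Write $M_i=M[B_i]$ and $j_i=|B_i|$. Then $\sum_ir(M_i)=r(M)+2t$. A closed component of $M_i$ is a component of $M$, so $\sum_i\kappa(M_i)\le\kappa(M)$. Hence
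\[
\mu(M)\le\binom j{j_1,\dots,j_5}^{-1}\theta^{-2t}\prod_{i=1}^5\mu(M_i).
\]
Identify $B_i$ with $[j_i]$ in increasing order. Given $M_1,\dots,M_5$ and $t$, the multinomial coefficient counts the choices of $(B_1,\dots,B_5)$. There are then at most $(pD)^{2t}$ choices of the remaining edges of $M$. Therefore
\[
N_k^\thick\le8S^3N_{k-1}^5\sum_{t>w}\Big(\frac{p^2D^2}{\theta^2\sqrt n}\Big)^t .
\]
The ratio in parentheses is at most $n^{-1/3}$, which proves \eqref{eq-recursion}.

We have $N_0\le S^3$ and $n^{w/3}\ge S^{21}$. If $N_{k-1}\le2S^3$, then \eqref{eq-recursion} gives $N_k^\thick\le256S^{-3}\le S^{-2}$. It follows that $N_k\le N^\thin(\bF)+S^{-2}\le2S^3$. Induction up to $k=D$ completes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{thm-main} and \ref{thm-ptf}}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $w=\lceil63\log S/\log n\rceil$. Then \eqref{eq-w} holds if $c$ is small. We may assume that $\epsilon<1$, so every output is a nonzero polynomial.

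Let $f$ be an output. On $\mathcal G$ we have $N^\thick(f)\le S^{-2}\le|f(G)|/n$. Apply Markov's inequality over $x$ to \eqref{eq-factor}, and then use Lemma~\ref{lem-kane} and \eqref{eq-thin}. This gives
\begin{equation}\label{eq-sign}
\Pr_{x,G}\big(\mathcal G,\ \sgn f_x(G)\ne\sgn f(G)\big)\le\Qb(\rho_f>2|f|)+2\theta\,\E\frac{N^\thin(f)}{\rho_f}+\frac1n\le Cn^{-1/100}.
\end{equation}

For detection take $m=1$, $\alpha_1=1$ and $\chi(y)=(1+y)/2$. For recovery take $m=n$, $\alpha_i=x_i/n$ and $\chi(y)=y^2$. Condition on $x$ and apply Proposition~\ref{prop-flow} to the polynomials $(f_i)_x$. They are nonzero, since $e^K(f_i)_x=f_i(\cdot+X)$. Then average over $x$, and use \eqref{eq-sign} to replace each $(f_i)_x$ by $f_i$. We obtain
\[
\Big|\E\,\chi\Big(\sum_i\alpha_i\sgn f_i(G+X)\Big)-\E\,\chi\Big(\sum_i\alpha_i\sgn f_i(G)\Big)\Big|\le\epsilon+C(\lambda+n^{-1/100}).
\]
For detection this is \eqref{eq-detect}, because a nonzero polynomial vanishes with probability zero. For recovery the second expectation equals $1/n$, because $x$ is independent of $G$. This gives \eqref{eq-recover}.
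\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ptf}]
Take $w=pd$, so that \eqref{eq-w} holds. A diagram with at most $d$ vertices has at most $w$ edges and is thin. Larger diagrams annihilate polynomials of degree $d$. So $N^\thick(f)=0$, and the preceding proof applies with $\mathcal G$ equal to the whole space.
\end{proof}

\appendix

\section{Preliminary facts about diagrams and polynomials}\label{app-prelim}

\begin{proof}[Proof of Lemma~\ref{lem-count}]
Let $b_j=(w^j/j!)\sum_Mw^{-|M|}$, where the sum is over thin diagrams on $[j]$ and $|M|$ is the number of edges. Then $\tau_j\le w^{(p-2)j/2}b_j$. There are at most $(pj)^{2t}/t!$ ways to choose $t$ edges. For $j\le w$ this gives
\[
b_j\le e^we^{p^2j^2/w}\le e^{(p^2+1)w},
\]
even if all diagrams are counted. Using this estimate with $j$ in place of $w$ proves the lemma for $j\le w$.

Let $j>w$. A thin diagram on $[j]$ consists of five thin diagrams, of sizes $j_i\le j/2$, and at most $w$ further edges. Hence
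\[
b_j\le(j+1)^5\sum_{t\le w}\frac{(pj)^{2t}}{w^t\,t!}\cdot\max\prod_ib_{j_i}\le(j+1)^5(pj/w)^{2w}e^w\max\prod_ib_{j_i}\le e^{C\sqrt{wj}}\max\prod_ib_{j_i},
\]
where the maximum is over such sizes with sum $j$. Iterate until all sizes are at most $w$. This produces a tree of nested subsets of $[j]$. Each internal node of size $m$ contributes a factor $e^{C\sqrt{wm}}$, which can also absorb the factors of its leaf children.

Charge $\sqrt{w/m}$ to each element of such a node. The internal nodes containing a given element have sizes that exceed $w$ and at least double from child to parent. So each element is charged at most $\sum_{k\ge0}2^{-k/2}<4$ in total. Thus $b_j\le e^{4Cj}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-kane}]
First let $f$ be a real polynomial and let $G'$ be an independent copy of $G$. Put $q(\phi)=f(G\cos\phi+G'\sin\phi)$. For every $\phi$, the pair $(q(\phi),q'(\phi))$ has the law of $(f(G),\langle\nabla f(G),G'\rangle)$. If $q\not\equiv0$, then $e^{\mathrm iD\phi}q$ is a polynomial in $e^{\mathrm i\phi}$ with at most $2D$ roots $\zeta_k$, and
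\[
|q'/q|\le D+\sum_k|e^{\mathrm i\phi}-\zeta_k|^{-1}.
\]
For $t\ge2D$, the inequality $|q'|>t|q|$ forces $e^{\mathrm i\phi}$ to lie within $4D/t$ of a root. Averaging over $\phi$ gives
\[
\Pr\big(|\langle\nabla f(G),G'\rangle|>t|f(G)|\big)\le CD^2/t .
\]
This bound is trivial for $0<t<2D$.

For general $F$, take $f=\langle\xi,F\rangle$ with an independent standard Gaussian $\xi\in\sH$, and condition on $G$. The bilinear form $\langle\nabla f,G'\rangle$ in $(\xi,G')$ has second moment $|\nabla F|^2$ and fourth moment at most $9|\nabla F|^4$. By Paley--Zygmund, its absolute value is at least $|\nabla F|/2$ with probability at least $1/16$. Also $|f|\le6|F|$ with probability at least $35/36$. Both hold with probability at least $1/30$. Therefore $\Qb(|\nabla F|>t|F|)\le CD^2/t$.

Apply this with $t=\theta^{-1/2}$ to $F,\nabla F,\dots,\nabla^{D-1}F$. Outside an event of probability $CD^3\sqrt\theta\le Cn^{-1/100}$, we get $\rho_F^2\le|F|^2/(1-\theta)\le(1+\theta)^2|F|^2$.
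\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-hermite}]
An entry of $\He_r(x)$ is $\prod_ih_{m_i}(x_i)$, where $m_i$ is the multiplicity of the index $i$ and $h_m$ is the monic Hermite polynomial. On $\{-1,+1\}$ we have $h_m(y)=h_m(1)y^m$, with $|h_m(1)|\le m^m$ and $h_2(1)=0$.

Group the index tuples by the partition of $[r]$ into blocks of equal indices. There are at most $r^r$ partitions. Those with a block of size two contribute nothing, and the others have at most $r/4$ blocks of even size. The contribution of such a partition is a constant of modulus at most $r^r$ times a multilinear form in $x$, indexed by the odd blocks. Its coefficient tensor is obtained by summing entries of $T$ over the indices of the even blocks. By Cauchy--Schwarz, this tensor has norm at most $n^{r/8}|T|$. So the form has $L^2$ norm at most $\sqrt{r!}\,n^{r/8}|T|$. Multiplying these bounds proves the lemma.
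\end{proof}

\section{Postponed proofs in Section~\ref{sec-results}}\label{app-results}

\subsection{Proof of Proposition~\ref{prop-upper}}\label{app-upper}

Both tests are iterated matrix products. Let $T_1,\dots,T_r$ be $N\times N$ matrices whose entries are polynomials of degree at most $d$ in $Y$, with coefficients bounded by $B\ge n$. Suppose that, with $\Qb$-probability $1-o(1)$, the entries of $Y$ and of all consecutive products $T_s\cdots T_t$ are bounded by $B$.

Compute the entries of the $T_t$ monomial by monomial, and then compute $P_t=P_{t-1}T_t$. To first order, an error $E$ in $P_t$ changes $P_u$ by $ET_{t+1}\cdots T_u$, and an error $E$ in $T_t$ changes it by $P_{t-1}ET_{t+1}\cdots T_u$. So any affine function of $P_r$ with coefficients bounded by $B$ has a circuit of formal degree at most $rd$ whose size, values and sensitivities are at most $(rN)^C(nB)^{Cd}$ on this event.

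\emph{Hypergraph counts.} Take $m=\lceil C\lambda^{-4/(p-2)}\rceil$ and let $\ell\to\infty$ slowly. We use \cite[Propositions 2.5 and 4.1]{Li25}: the color-coded statistic $\widetilde f_{\mathcal H}$, divided by its mean under $\Pb$, tends in probability to $0$ under $\Qb$ and to $1$ under $\Pb$. Subtracting $1/2$ gives an output with constant margin.

The statistic combines $n^{o(1)}$ weighted counts of colorful necklaces. A necklace has $\ell$ beads, each with $mp+1$ vertices and $2m$ hyperedges. Each count is a linear combination of entries of a product of $\ell$ transfer matrices, one for each bead. These matrices are indexed by a vertex and a set of used colors, so $N=n^{1+o(1)}$. Divide each of them by $n^{mp/2}$; the remaining coefficients in the statistic are then at most $n^{o(1)}$.

An entry of a product of $t$ consecutive matrices is multilinear. It has at most $n^{mpt-1+o(1)}$ monomials, with coefficients at most $n^{-mpt/2+o(1)}$. So its second moment under $\Qb$ is at most $1$. By Chebyshev's inequality and a union bound, we may take $B=n^2$ and $d=2m$. The cost is $n^{O(m)}$.

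\emph{Kikuchi matrices.} Let $p$ be even. The level-$\ell$ matrix $T(Y)$ is indexed by the $N=\binom n\ell$ subsets of $[n]$ of size $\ell$. Its $(U,U')$ entry is the entry $Y_{U\triangle U'}$ of the symmetric observation if $|U\triangle U'|=p$, and is zero otherwise. Kothari and Xu \cite{KX26} prove that $\|T(G)\|_{\mathrm{op}}\le b:=C(n\ell)^{p/4}\sqrt\ell$ with probability $1-o(1)$, for $\ell\le n^c$.

The spike adds a matrix with eigenvalue $\lambda n^{-p/4}\binom\ell{p/2}\binom{n-\ell}{p/2}$. This exceeds $3b$ for a suitable $\ell=O(\lambda^{-4/(p-2)})$. For an even $r\ge2\log_2N$, the output $\operatorname{tr}(T/b)^r-2N$ is then at most $-N$ under $\Qb$ and positive under $\Pb$, with probability $1-o(1)$. Take the least such $r$, with $B=2N$ and $d=1$. The cost is $n^{O(\ell)}$ and the formal degree is $O(\ell\log n)$. \qed

\subsection{Proof of Corollary~\ref{cor-net}}

Let $B=n^{o(1)}$, with $B\ge1$, bound the arguments of $\tanh$. This function is analytic and bounded in the strip $|\operatorname{Im}z|\le1$. So its Chebyshev series on $[-2B,2B]$ has bounded coefficients, and truncating it at some degree $d=O(aLB\log n)$ gives error at most $n^{-10aL}$.

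Replace every $\tanh$ by this truncation. Each layer amplifies errors by at most $n^{2a}$. On the assumed event, all arguments therefore stay in $[-2B,2B]$ and the output changes by at most $n^{-a}/2$.

Evaluate the truncation by the three-term recurrence for Chebyshev polynomials. On this interval its values and sensitivities are $d^{O(1)}$, since errors propagate by Chebyshev polynomials of the second kind. The resulting circuit has formal degree $n^{o(1)}$, cost $n^{O(aL)}$ and failure probability $o(1)$. Now apply Theorem~\ref{thm-main}. \qed

\subsection{Proof of Theorem~\ref{thm-clique}}

In this proof $D=n^\eta$ and $w=\lfloor(\eta/4)\log_2n\rfloor$. For a set $H$ of pairs, let $v(H)$ be the number of vertices it covers, and let $G^H$ be $G$ with the pairs of $H$ set to $+1$. Define
\[
\Delta_HF=\sum_{H'\subset H}(-1)^{|H\setminus H'|}F(G^{H'}).
\]
By M\"obius inversion, $F(G^H)=\sum_{H'\subset H}\Delta_{H'}F$ and
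\begin{equation}\label{eq-leibniz}
\Delta_H(ab)=\sum_{H_1\cup H_2=H}\Delta_{H_1}a\cdot\Delta_{H_2}b .
\end{equation}
With $H$ ranging over sets of pairs inside the planted clique, put
\[
N_t(F)=\sum_{v(H)=t}|\Delta_HF|,\qquad\mathcal TF=\sum_{v(H)\le w}\Delta_HF .
\]
We show that $\mathcal T$ turns the gates into an approximate run of the circuit on $Y$.

Let $F$ have degree at most $D$ and Fourier coefficients $\widehat F$. Then $\E|\Delta_HF|^2=2^{|H|}\sum_{H'\supset H}|\widehat F(H')|^2$. A set $H'$ of at most $D$ pairs has at most $(2D)^t2^{t^2/2}$ subsets that cover $t$ vertices. In total, at most $n^t2^{t^2/2}$ sets cover $t$ vertices, and each lies in the clique with probability at most $(k/n)^t$. By Cauchy--Schwarz, for $2\le t\le w$,
\begin{equation}\label{eq-Nt}
\E N_t(F)\le\big(k\sqrt{2D/n}\big)^t2^{3t^2/4}\|F-\E F\|_2\le n^{-\eta t/4}\|F-\E F\|_2 ,
\end{equation}
where means and norms of $F$ refer to the law of $G$. Also $N_0(F)=|F(G)|$ and $N_1(F)=0$.

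As before, let $\bF$ list all gates and sensitivities, so that $\|\bF\|_2\le2S^2$. With probability $1-O(1/S)$,
\[
\sum_{t\le w}N_t(\bF)\le S^3,\qquad\sum_{w/2<t\le w}N_t(\bF)\le S^3n^{-\eta w/8}.
\]
Assume both bounds. If $v(H_1\cup H_2)>w$, then $v(H_1)$ or $v(H_2)$ exceeds $w/2$. By \eqref{eq-leibniz} and the upper bound on $S$, any two coordinates $a,b$ of $\bF$ therefore satisfy
\begin{equation}\label{eq-defect}
|\mathcal Ta\cdot\mathcal Tb-\mathcal T(ab)|\le2S^6n^{-\eta w/8}\le S^{-9}.
\end{equation}

The map $\mathcal T$ is linear and fixes constants. Applying it to $J(I-A)=I$ gives $(\mathcal TJ)(I-\mathcal TA)=I+E$, where the entries of $E$ are bounded by $2S^{-8}$. The entries of $\mathcal TJ$ are bounded by $S^3$. So the lower triangular matrix $(I-\mathcal TA)^{-1}=(I+E)^{-1}\mathcal TJ$ has absolute row sums at most $2S^4$.

Let $\delta_v=g_v(Y)-\mathcal Tg_v$. This is zero for affine gates. We have $\delta=(\mathcal TA)\delta+q$, where $q_v=0$ unless $g_v=g_ag_b$ is a product gate. In that case $|q_v|\le S^{-9}+|\delta_a\delta_b|$ by \eqref{eq-defect}. Hence
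\[
|\delta_v|\le2S^4\Big(S^{-9}+\max_{u<v}\delta_u^2\Big).
\]
Induction on $v$ gives $|\delta_v|\le4S^{-5}\le1/S$.

Finally, $|\mathcal Tf-f(G)|\le\sum_{2\le t\le w}N_t(f)$. By \eqref{eq-Nt}, this has mean at most $2n^{-\eta/2}\sqrt{\Var f(G)}$. Markov's inequality completes the proof. \qed

\end{document}
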